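\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Embedding up to shape in $\R^{2n}$]
{Products of Curves and Embedding up to Shape in $\R^{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite $n$-complex always embeds in $\R^{2n}$ up to homotopy type, but Duvall and Husch showed that the analogous statement for the shape of a continuum fails when $n=4,8,16,\ldots$. We show that it fails for every $n$, by constructing $n$-dimensional continua which are not shape dominated by any compact subset of any $2n$-manifold. The examples may be chosen to be acyclic, to be homogeneous, or to be substitution tiling spaces.
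\end{abstract}

\maketitle

\section{Introduction} \label{introduction}

By the Menger--N\"obeling theorem every $n$-dimensional compact metric space embeds in $\R^{2n+1}$. For polyhedra, one dimension can be saved if only the homotopy type is to be preserved: Stallings proved that a finite $n$-complex, $n\geq 1$, is homotopy equivalent to a subpolyhedron of $\R^{2n}$, see \cite{Stallings}, \cite{DR}. The corresponding question in Borsuk's theory of shape \cite{Borsuk} is whether every $n$-dimensional continuum has the shape of a compact subset of $\R^{2n}$. For $n=1$ the solenoids are counterexamples, since their first cohomology is not free. For $n\geq 3$ the answer is positive for pointed $1$-movable continua, and in particular for locally connected ones, see \cite{Ivansic}, \cite{HI}. Duvall and Husch \cite{DH1}, \cite{DH2} found counterexamples for $n=2^k$, $k>1$, by studying embeddings of covering spaces in bundles. These are the dimensions recorded in the recent survey \cite{Gevorgyan}, and to our knowledge the other cases, starting with $n=2$, have remained open.

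Here we answer the question in all dimensions. {\em For every $n\geq 1$ there is an $n$-dimensional continuum which is not shape dominated by any compact subset of any topological $2n$-manifold} (theorem \ref{main}). Thus the bound $2n+1$ is sharp up to shape for every $n$, and it stays sharp when Euclidean space is replaced by an arbitrary manifold. One example is the $n$-th power of the inverse limit of figure eights under the map
\[ a\mapsto aba^{-2}b^{-1}a,\qquad b\mapsto bab^{-2}a^{-1}b. \]
This continuum has the \v{C}ech cohomology of a point. We also give homogeneous examples, and examples which are spaces of substitution tilings of $\R^n$.

The obstruction is a sum of $3^n$ intersection numbers of singular $n$-planes, taken in a covering space of a neighborhood of the given compact set. Computed near the centers of the planes, the sum is odd by a parity argument of Van Kampen type. On the other hand, after a bounded homotopy the two planes of each pair lie in different components of the preimage of a smaller neighborhood, so every term is zero.

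The parity argument has several predecessors. Van Kampen's obstruction \cite{VK} was applied to products of graphs by Ummel \cite{Ummel}, see also M.~Skopenkov \cite{Skopenkov}, and on the large scale to products of free groups by Bestvina, Kapovich and Kleiner \cite{BKK}. Krushkal \cite{Krushkal} showed that the intersection pairing of a $4$-dimensional thickening of a $2$-complex restricts on the deleted product to Van Kampen's obstruction, up to sign. Our lemma \ref{sum} is a local mod $2$ form of that relation. Embeddability of one-dimensional tiling spaces in surfaces was studied, in terms of asymptotic leaves, by Holton and Martensen \cite{HM}.

Section \ref{intersections} contains the parity argument. In section \ref{obstruction} we define a class of inverse sequences of graphs and prove the non-embedding theorem for powers of their limits. The examples are constructed in section \ref{examples}. Section \ref{note} gives a consequence for thickenings of finite complexes.

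\section{Intersection numbers} \label{intersections}

Manifolds are topological and second countable, and have no boundary unless this is explicitly allowed. In this section homology and cohomology have coefficients in $\Z/2$.

For a $d$-manifold $M$ let $M^*$ be the complement of the diagonal in $M\times M$. The Thom class $u\in H^d(M\times M,M^*)$ restricts to the generator on $\{z\}\times(M,M\setminus z)$ for each $z\in M$. If $M$ is connected, then $H^i(M\times M,M^*)=0$ for $i<d$, and $u$ is the only non-zero class of degree $d$, see \cite[Section 6.2]{Spanier}.

Let $d=2n$ and let $A$, $B$ be $n$-cubes. A pair of maps $f\colon A\to M$, $f'\colon B\to M$ is {\em admissible} if $f(x)\neq f'(y)$ for all $(x,y)\in\partial(A\times B)$. Its intersection number is
\[ f\cdot f'=\langle (f\times f')^*u,[A\times B]\rangle\in\Z/2. \]
This number does not change under reparametrization or under homotopy through admissible pairs. It is zero if the two images are disjoint.

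The first lemma is a variant of the Borsuk--Ulam theorem for maps to manifolds, compare \cite{CF}. We include a proof.

\begin{lemma} \label{odd}
Let $M$ be a $d$-manifold, and let $\Phi\colon(D^d,S^{d-1})\to(M\times M,M^*)$ be equivariant with respect to the antipodal map of the ball and the exchange of factors. Then $\Phi^*u\neq 0$.
\end{lemma}

\noindent
{\em Proof.}
We may assume that $M$ is connected. Write $H^*_{\Z/2}$ for Borel equivariant cohomology. Each of the two pairs has trivial cohomology below degree $d$, and cohomology $\Z/2$ in degree $d$. By the Serre spectral sequence, the forgetful map $H^d_{\Z/2}\to H^d$ is an isomorphism for both. Denote the non-zero equivariant classes by
\[ \bar u\in H^d_{\Z/2}(M\times M,M^*),\qquad \bar w\in H^d_{\Z/2}(D^d,S^{d-1}). \]
Since $H^d_{\Z/2}(S^{d-1})=H^d(\R P^{d-1})=0$, the exact sequence of the pair shows that $\bar w$ restricts to the non-zero element of $H^d_{\Z/2}(D^d)=H^d_{\Z/2}(\{0\})$.

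By equivariance $\Phi(0)=(z,z)$ for some $z\in M$. Choose a chart $\R^d\subset M$ centered at $z$, and consider the equivariant map $\Phi_0(x)=(-x,x)$. The homotopy of maps of pairs $(-tx,x)$, $0\leq t\leq 1$, shows that $\Phi_0^*u\neq0$. Hence $\Phi_0^*\bar u=\bar w$, and so $\bar u$ has non-zero restriction to the fixed point $(z,z)$. It follows that $\Phi^*\bar u$ has non-zero restriction to $0$. Therefore $\Phi^*\bar u=\bar w$ and $\Phi^*u\neq 0$.
\qed

\medskip

Let $Q_r$ be the tree consisting of four legs $L_0,L_1,L_2,L_3$ of length $r$, joined at a point $o$. For $s=1,2,3$ put $A_s=L_0\cup L_s$, and let $B_s$ be the union of the other two legs. For $\sigma=(s_1,\ldots,s_n)\in\{1,2,3\}^n$ we have two $n$-cubes in $Q_r^n$,
\[ A_\sigma=A_{s_1}\times\cdots\times A_{s_n},\qquad
B_\sigma=B_{s_1}\times\cdots\times B_{s_n}. \]

\begin{lemma} \label{sum}
Let $f$ be a map of $Q_r^n$ to a $2n$-manifold such that all pairs $(f|_{A_\sigma},f|_{B_\sigma})$ are admissible. Then
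\[ \sum_\sigma f|_{A_\sigma}\cdot f|_{B_\sigma}=1. \]
\end{lemma}

\noindent
{\em Proof.}
In the mod $2$ cellular chains of $Q_r\times Q_r$,
\[ \sum_{s=1}^3A_s\times B_s=\sum_{s,t\in\{1,2,3\},\ s\neq t}L_s\times L_t, \]
because each square $L_0\times L_t$ occurs twice on the left. Let $E$ be the union of the six squares on the right. In the cyclic order
\[ L_1\times L_2,\ L_1\times L_3,\ L_2\times L_3,\ L_2\times L_1,\ L_3\times L_1,\ L_3\times L_2 \]
consecutive squares share a side issuing from $(o,o)$, and all other pairs meet only in $(o,o)$. Thus $E$ is a disk, and the exchange of factors acts on it as the cone on a free involution of the circle. Consequently $E^n\subset (Q_r\times Q_r)^n=Q_r^n\times Q_r^n$ is equivariantly homeomorphic to $D^{2n}$ with the antipodal map.

Let $W$ be the union of the cubes $A_\sigma\times B_\sigma$, and $W'$ the union of their boundaries. The $n$-th power of the identity above is the equality of chains $\sum_\sigma A_\sigma\times B_\sigma=E^n$. It shows that $\partial E^n\subset W'$ and that
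\[ \sum_\sigma[A_\sigma\times B_\sigma]=[E^n]\in H_{2n}(W,W'). \]
By admissibility $(f\times f)(W')$ misses the diagonal. The sum in the statement therefore equals $\langle(f\times f)^*u,[E^n]\rangle$, which is $1$ by lemma \ref{odd}.
\qed

\begin{remark}
For an embedding of $Q_r$ in a surface, the lemma expresses the fact that exactly one of the three pairs of arcs $(A_s,B_s)$ crosses at $o$.
\end{remark}

\section{Obstructions via coverings of neighborhoods} \label{obstruction}

Consider an inverse sequence
\[ G_0\longleftarrow G_1\longleftarrow G_2\longleftarrow\cdots \]
of finite connected graphs in which every vertex has valence at least two. We assume that the bonding maps are {\em immersions}: locally injective maps taking vertices to vertices and edges to edge paths. Denote the inverse limit by $Y$, and the natural maps by $p_k\colon Y\to G_k$ and $p_{kl}\colon G_l\to G_k$. Put $K_k=G_k^n$ and $P_{kl}=p_{kl}\times\cdots\times p_{kl}$, so that $Y^n$ is the inverse limit of the $n$-complexes $K_k$.

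Give each edge of $G_0$ length one, and pull back the path metric to each $G_k$. The bonding maps then preserve lengths of paths. A map of a metric tree to $G_k$ will be called {\em taut} if it is locally injective and preserves lengths of paths. Any lift of a taut map through a bonding map is taut.

\begin{definition} \label{crossed}
The sequence $(G_k)$ is {\em crossed} if for every $k$ and every $r>0$ there are a taut map $q\colon Q_r\to G_k$ and maps $\alpha_s\colon A_s\to Y$, $\beta_s\colon B_s\to Y$, $s=1,2,3$, such that
\[ p_k\alpha_s=q|_{A_s},\qquad p_k\beta_s=q|_{B_s},\qquad \alpha_s(o)\neq\beta_s(o). \]
\end{definition}

We will work in covering spaces, with the following notation. Let $T$ be the universal covering tree of $G_0$, with deck group $F$. The group $\Gamma=F^n$ acts on $T^n$ with quotient $K_0$. It preserves the metric $d$ on $T^n$ given by the sum of the distances in the factors. For a space $Z$ with a given map $g\colon Z\to K_0$, let $\wh Z\subset Z\times T^n$ be the pullback of the covering $T^n\to K_0$, and let $\wh g\colon\wh Z\to T^n$ be the projection. The space $\wh Z$ is a $\Gamma$-covering of $Z$, in general disconnected. In particular $\wh K_k=(\wh G_k)^n$, where $\wh G_k\subset G_k\times T$ is the pullback of $T$ by $p_{0k}$. The bonding maps have equivariant lifts $\wh p_{kl}(x,t)=(p_{kl}(x),t)$, whose $n$-fold products are denoted by $\wh P_{kl}$.

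Two consequences of unique homotopy lifting will be used. If a map $f\colon Z\to Z'$ commutes up to homotopy with the given maps to $K_0$, then it is covered by an equivariant map $\wh Z\to\wh Z'$. Moreover, every homotopy of $f$ is covered by an equivariant homotopy starting at this map.

\begin{lemma} \label{rigid}
Let $(G_k)$ be a crossed sequence.
\begin{enumerate}
\item[(a)] Each component of $\wh G_k$ maps injectively to $T$.
\item[(b)] For $m\geq l$, the only equivariant map $\wh K_m\to\wh K_l$ covering $P_{lm}$ is $\wh P_{lm}$.
\end{enumerate}
\end{lemma}

\noindent
{\em Proof.}
Two distinct points of a component of $\wh G_k$ are joined by an arc. Its image is a locally injective path in the tree $T$, so it has distinct ends. This proves (a). It also shows that the components of $\wh G_k$ are trees, so the stabilizer in $F$ of each of them is isomorphic to $\pi_1(G_k)$. By definition \ref{crossed} the graph $G_k$ has a vertex of valence at least four. Since it has no vertices of valence one, its Euler characteristic is negative. The stabilizers are thus non-abelian, and have trivial centralizer in the free group $F$. Taking products, the stabilizer of each component of $\wh K_k$ has trivial centralizer in $\Gamma$.

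An equivariant map covering $P_{lm}$ has the form $z\mapsto c(z)\wh P_{lm}(z)$, where $c\colon\wh K_m\to\Gamma$ is locally constant and $c(\gamma z)=\gamma c(z)\gamma^{-1}$. The value of $c$ on a component commutes with the stabilizer of that component. Hence $c\equiv 1$, which proves (b).
\qed

\medskip

In the next theorem $U$ and $V$ play the role of two neighborhoods of a compact set.

\begin{theorem} \label{finite}
Let $(G_k)$ be a crossed sequence. Let $U$ be a $2n$-manifold, and let $h\colon K_k\to U$ and $g\colon U\to K_0$ be maps with $gh\simeq P_{0k}$. If $l\geq k$ is sufficiently large, then there do not exist a subset $V\subset U$, an integer $m\geq l$, and maps $h'\colon K_m\to V$, $g'\colon V\to K_l$ such that
\begin{equation} \label{diagram}
h'\simeq hP_{km}\ \text{in}\ U,\qquad P_{0l}\,g'\simeq g|_V,\qquad g'h'\simeq P_{lm}.
\end{equation}
\end{theorem}

\noindent
{\em Proof.}
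We begin with the choice of $l$. The map $g$ determines a covering $\wh U$, which is a $2n$-manifold. Since $gh\simeq P_{0k}$, the map $h$ is covered by an equivariant map $\wh h\colon\wh K_k\to\wh U$. The function $d(\wh g\,\wh h(z),\wh P_{0k}(z))$ is $\Gamma$-invariant, so it descends to the compact space $K_k$ and is bounded by a constant $C$. Fix $r>2C$, and take $q$, $\alpha_s$, $\beta_s$ as in definition \ref{crossed}. For all sufficiently large $l$,
\begin{equation} \label{distinct}
p_l\alpha_s(o)\neq p_l\beta_s(o),\qquad s=1,2,3.
\end{equation}
Fix such an $l$, and suppose that $V$, $m$, $h'$, $g'$ satisfy (\ref{diagram}).

Next we construct $3^n$ pairs of planes in $\wh K_m$. Identify each of $A_s$, $B_s$ isometrically with $[-r,r]$, so that $o$ corresponds to $0$. The paths $p_m\alpha_s$ and $p_m\beta_s$ are taut. They extend to taut maps $\R\to G_m$, since $G_m$ has no vertices of valence one. Choose $t_0\in T$ over $p_{0k}q(o)$. Lift these extensions, and the map $q$, to maps
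\[ a_s,b_s\colon\R\to\wh G_m,\qquad \wh q\colon Q_r\to\wh G_k, \]
so that $a_s(0)$, $b_s(0)$ and $\wh q(o)$ all have $T$-coordinate $t_0$. For $\sigma\in\{1,2,3\}^n$ let $a_\sigma,b_\sigma\colon\R^n\to\wh K_m$ be the corresponding product maps. They have the following properties, where $|x|=\sum|x_i|$.
\begin{enumerate}
\item[(i)] $d(\wh P_{0m}a_\sigma(x),\wh P_{0m}b_\sigma(y))=|x|+|y|$ for all $x,y\in\R^n$.
\item[(ii)] On $[-r,r]^n$, the maps $\wh P_{km}a_\sigma$ and $\wh P_{km}b_\sigma$ coincide with the restrictions of $\wh q\times\cdots\times\wh q$ to $A_\sigma$ and $B_\sigma$.
\item[(iii)] The images of $\wh P_{lm}a_\sigma$ and $\wh P_{lm}b_\sigma$ lie in different components of $\wh K_l$.
\end{enumerate}
Indeed, $a_s$ and $b_s$ project to geodesic lines in $T$. These lines leave $t_0$ in four distinct directions, because $p_{0k}q$ is locally injective at $o$. This gives (i). Property (ii) follows from uniqueness of path lifting. By (\ref{distinct}) the points $\wh p_{lm}a_s(0)$ and $\wh p_{lm}b_s(0)$ are distinct. They have the same image $t_0$ in $T$, so (iii) follows from lemma \ref{rigid}(a).

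Put $e_0=\wh h\wh P_{km}$. Lift the first homotopy in (\ref{diagram}) to an equivariant homotopy $e_t\colon\wh K_m\to\wh U$, $0\leq t\leq1$, where $e_1$ covers $h'$. By compactness of $K_m\times[0,1]$, there is $C'$ such that
\[ d(\wh g\,e_t(z),\wh P_{0m}(z))\leq C'\qquad\text{for all } z \text{ and } t. \]
For $t=0$ this distance is at most $C$. By (i) and the triangle inequality,
\begin{equation} \label{bound}
e_ta_\sigma(x)=e_tb_\sigma(y)\quad\Longrightarrow\quad
|x|+|y|\leq\begin{cases}2C&\text{if } t=0,\\ 2C'&\text{for any } t.\end{cases}
\end{equation}
Denote by $I_\sigma(t,\rho)$ the intersection number of the restrictions of $e_ta_\sigma$ and $e_tb_\sigma$ to $[-\rho,\rho]^n$. Fix $R>\max(r,2C')$. By (\ref{bound}) this pair is admissible when $t=0$ and $r\leq\rho\leq R$, and also when $\rho=R$ and $0\leq t\leq1$. Rescaling the cubes to a fixed size and using homotopy invariance, we get
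\[ I_\sigma(0,r)=I_\sigma(0,R)=I_\sigma(1,R). \]
By (ii), the numbers $I_\sigma(0,r)$ are those of lemma \ref{sum} for the map $\wh h\circ(\wh q\times\cdots\times\wh q)\colon Q_r^n\to\wh U$. Therefore
\begin{equation} \label{one}
\sum_\sigma I_\sigma(1,R)=1.
\end{equation}

We now show that every term of this sum is zero. The map $e_1$ takes values in the preimage $\wh V\subset\wh U$ of $V$. By the second homotopy in (\ref{diagram}), $g'$ is covered by an equivariant map $j\colon\wh V\to\wh K_l$. The third homotopy lifts to an equivariant homotopy from $je_1$ to a map covering $P_{lm}$. By lemma \ref{rigid}(b) this map is $\wh P_{lm}$. Thus $je_1(z)$ and $\wh P_{lm}(z)$ lie in the same component of $\wh K_l$ for every $z$. By (iii) the images of $je_1a_\sigma$ and $je_1b_\sigma$ are disjoint, and hence so are the images of $e_1a_\sigma$ and $e_1b_\sigma$. So $I_\sigma(1,R)=0$ for all $\sigma$, contradicting (\ref{one}).
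\qed

\medskip

To pass to the limit we use the description of shape by inverse systems \cite[Chapter I]{MS}. The shape of $Y^n$ is represented by the sequence $(K_k)$. The shape of a compact subset $Z$ of a manifold is represented by the system of its open neighborhoods. The space $Y^n$ is {\em shape dominated} by $Z$ if the first system is a retract of the second in the pro-homotopy category. This holds, in particular, if $Y^n$ and $Z$ have the same shape.

\begin{corollary} \label{shape}
Let $Y$ be the limit of a crossed sequence, and let $n\geq1$. Then $Y^n$ is not shape dominated by any compact subset of a $2n$-manifold, with or without boundary.
\end{corollary}

\noindent
{\em Proof.}
Attaching an open collar, we may assume that the manifold has no boundary. Suppose that a compact subset $Z$ dominates $Y^n$. Written out, the two morphisms of inverse systems give the following data.

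For each $l$ there are an open neighborhood $U_l$ of $Z$ and a map $g_l\colon U_l\to K_l$, such that $P_{0l}g_l\simeq g_0$ on some smaller neighborhood of $Z$. For each open neighborhood $V$ of $Z$ and all large $m$ there are maps $h_{V,m}\colon K_m\to V$, with $h_{V,m'}=h_{V,m}P_{mm'}$ for $m'\geq m$. If $V\subset V'$, then $h_{V,m}\simeq h_{V',m}$ in $V'$ for large $m$. If $V\subset U_l$, then $g_lh_{V,m}\simeq P_{lm}$ for large $m$.

Take $U=U_0$, $g=g_0$ and $h=h_{U,k}$, with $k$ so large that $gh\simeq P_{0k}$. Given any $l\geq k$, choose an open neighborhood $V\subset U\cap U_l$ of $Z$ on which $P_{0l}g_l\simeq g$. For large $m$ the maps $h'=h_{V,m}$ and $g'=g_l|_V$ satisfy (\ref{diagram}). This contradicts theorem \ref{finite}.
\qed

\section{Examples} \label{examples}

For a stationary sequence, definition \ref{crossed} can be verified by inspecting a single map. The reverse of an edge path $c$ is denoted by $\bar c$.

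\begin{lemma} \label{criterion}
Let $\varphi\colon G\to G$ be an immersion of a finite connected graph with all valences at least two. Let $c_0,c_1,c_2,c_3$ be reduced edge paths starting at a vertex $v$ with four distinct oriented edges. Assume that
\begin{enumerate}
\item[(1)] each $\varphi(c_i)$ contains $c_i$ as a proper initial subpath;
\item[(2)] for some edge $e$, the path $\varphi(e)$ contains each of $e$, $\bar c_0c_1$, $\bar c_0c_2$, $\bar c_0c_3$ as a subpath, up to reversal.
\end{enumerate}
Then the sequence with $G_k=G$ and all bonding maps equal to $\varphi$ is crossed.
\end{lemma}

\noindent
{\em Proof.}
Let $k$ and $r$ be given. The length of $c_i$ in $G_j$ is the number of edges in $\varphi^j(c_i)$. By (1) this number is strictly increasing in $j$. Hence for large $j$ there is a taut map $q_j\colon Q_r\to G_j$ sending the leg $L_i$ along the initial segment of $c_i$ of length $r$. By (1) we have $\varphi q_{j+1}=q_j$. These maps define a map $\eta\colon Q_r\to Y$ with $\eta(o)=(v,v,\ldots)$. Put $q=p_k\eta$ and $\beta_s=\eta|_{B_s}$.

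Fix $j\geq k$ for which $q_j$ is defined. The path $q_j|_{A_s}$ is a portion of $\bar c_0c_s$. By (2) it lifts to a subpath of the edge $e$ of $G_{j+1}$, with $o$ going to an interior point of $e$. Since $\varphi(e)$ runs over $e$, this subpath lifts successively to subpaths of $e$ in $G_{j+2},G_{j+3},\ldots$. We obtain a map $\alpha_s\colon A_s\to Y$ with $p_k\alpha_s=q|_{A_s}$ and $p_{j+1}\alpha_s(o)\neq v$. In particular $\alpha_s(o)\neq\beta_s(o)$.
\qed

\medskip

We can now prove the main result. The first construction below is a variation on the curve of Case and Chamberlin \cite{CC}. The second uses a solenoid of Menger curves, as in \cite{Case}, \cite{Rogers}.

\begin{theorem} \label{main}
For every $n\geq 1$ there is an $n$-dimensional metric continuum $X$ which is not shape dominated by any compact subset of a $2n$-manifold. In particular, $X$ does not have the shape of a compact subset of $\R^{2n}$. One may require any one of the following:
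\begin{enumerate}
\item[(a)] $X$ has the \v{C}ech cohomology of a point, with any coefficients;
\item[(b)] $X$ is homogeneous;
\item[(c)] $X$ is the space of tilings of $\R^n$ defined by a primitive substitution.
\end{enumerate}
\end{theorem}

\noindent
{\em Proof.}
In each case $X$ will be the $n$-th power of a one-dimensional continuum containing an arc. Such a power has dimension at most $n$ and contains an $n$-cube, so its dimension is $n$.

(a) Let $G$ be the figure eight with loops $a$, $b$, and let
\[ \varphi(a)=aba^{-2}b^{-1}a,\qquad\varphi(b)=bab^{-2}a^{-1}b. \]
Both words are reduced, and $\varphi$ fixes the four directions at the vertex. So $\varphi$ is an immersion. The paths $c_0=a^{-1}$, $c_1=a$, $c_2=b$, $c_3=b^{-1}$ satisfy condition (1) of lemma \ref{criterion}. The paths $\bar c_0c_s$ are $a^2$, $ab$ and $ab^{-1}$. The word $\varphi(a)$ contains $a$, $a^{-2}$, $ab$ and $ba^{-1}$, so (2) holds with $e=a$. Let $Y$ be the inverse limit. Corollary \ref{shape} applies to $X=Y^n$.

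All exponent sums in $\varphi(a)$ and $\varphi(b)$ are zero. Therefore $\varphi\times\cdots\times\varphi$ induces the zero map on cellular chains of $G^n$ in positive degrees. By continuity of \v{C}ech cohomology, $X$ is acyclic.

(b) Let $G_0$ be the figure eight, and let $G_k$ be its covering corresponding to the homomorphism onto $\Z/2^k$ with $a\mapsto1$, $b\mapsto 0$. The limit $Y$ is a principal bundle over $G_0$ whose group is the group of $2$-adic integers. Take any taut map $q\colon Q_r\to G_k$ sending $o$ to a vertex. It lifts to $Y$ with any prescribed value at $o$ in the Cantor set $p_k^{-1}(q(o))$. Restricting two different lifts to $A_s$ and $B_s$ shows that the sequence is crossed.

Embed $G_0$ in the Menger curve $\mu$. Since $\mu$ is one-dimensional and $G_0$ is a connected polyhedron, there is a retraction $\mu\to G_0$. Let $Y'\to\mu$ be the pullback of the bundle $Y$. It is an inverse limit of connected finite coverings of $\mu$, and locally it is the product of an open subset of $\mu$ with a Cantor set. Thus $Y'$ is a one-dimensional continuum. It retracts onto $Y$, so $X=(Y')^n$ dominates $Y^n$. By corollary \ref{shape}, no compact subset of a $2n$-manifold dominates $X$.

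By a theorem of Anderson \cite{Anderson}, each point of $\mu$ has arbitrarily small open neighborhoods $O$ on which the homeomorphisms of $\mu$ fixing $\mu\setminus O$ act transitively. For small $O$ these homeomorphisms lift to $Y'$ by means of a local trivialization. The structure group acts transitively on the fibers. Hence the orbits of the homeomorphism group of $Y'$ are open, and by connectedness there is only one. So $Y'$ and $X$ are homogeneous.

(c) Consider the primitive substitution
\[ \theta(a)=aabaca,\qquad\theta(b)=bab,\qquad\theta(c)=cac. \]
Its allowed words of length two are $aa$, $ab$, $ac$, $ba$, $ca$. Iterating $\theta$ on $a.a$, $a.b$ and $a.c$ gives three distinct allowed bi-infinite words with the same left half, so $\theta$ is aperiodic. Its tiling space $\Omega$ is a continuum, locally the product of an interval and a Cantor set. The power $X=\Omega^n$ is the tiling space of the product substitution on rectangular boxes in $\R^n$.

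Form a graph $G$ from three disjoint oriented edges $e_a,e_b,e_c$ by adding, for each allowed word $xy$, an edge $t_{xy}$ from the end of $e_x$ to the beginning of $e_y$. This graph is connected and all its valences are at least two. For $\theta(x)=x_1\cdots x_j$ put
\[ \varphi(e_x)=e_{x_1}t_{x_1x_2}e_{x_2}\cdots t_{x_{j-1}x_j}e_{x_j},\qquad\varphi(t_{xy})=t_{xy}. \]
Each $\theta(x)$ begins and ends with $x$. Hence $\varphi$ is well defined and fixes all vertices and all directions at them, and so it is an immersion. Let $c_0=\bar e_a$, and let $c_1,c_2,c_3$ be the paths $t_{ay}e_y$, $y=a,b,c$. They satisfy condition (1) of lemma \ref{criterion}. Condition (2) holds with $e=e_a$, since $\theta(a)$ contains $aa$, $ab$ and $ac$. So corollary \ref{shape} applies to the inverse limit $Y$ of $(G,\varphi)$.

The graph $G$ is the Barge--Diamond complex of $\theta$. For a primitive aperiodic substitution it is proved in \cite{BD} that $\Omega$ is homeomorphic to the inverse limit of $G$ under a map homotopic to $\varphi$. Thus $X$ and $Y^n$ are limits of sequences of polyhedra with homotopic bonding maps, and they have the same shape.
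\qed

\begin{remark}
The continuum in (a) is an inverse limit of products of planar graphs, each of which lies in $\R^{2n}$. Thus the obstruction is not visible in any single term of the sequence. Nor would it be enough to take factors which do not have the shape of planar continua. For $n\geq2$ the $n$-th power of a solenoid embeds in $\R^{2n}$, as does every inverse limit of $n$-tori with surjective bonding maps \cite{KW}.
\end{remark}

\section{A note on thickenings} \label{note}

Stallings' theorem \cite{Stallings} has the following more precise form. For $n\geq3$, a map of a finite connected $n$-complex to a connected PL $2n$-manifold which is surjective on fundamental groups is homotopic to a homotopy equivalence onto a subpolyhedron. This is what allows an inverse sequence with $\pi_1$-surjective bonding maps to be realized by nested thickenings. For a crossed sequence the process breaks down, whichever thickening of the first term is chosen.

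\begin{theorem} \label{thickening}
Let $(G_k)$ be a crossed sequence, and let $h\colon K_0\to N$ be a homotopy equivalence to a $2n$-manifold, possibly with boundary. For all sufficiently large $l$, the map $hP_{0l}\colon K_l\to N$ is not homotopic to a homotopy equivalence from $K_l$ to a subset of $N$.
\end{theorem}

\noindent
{\em Proof.}
Let $U$ be $N$ with an open collar attached, and let $g\colon U\to K_0$ be a homotopy inverse of $h$. Take $l$ as in theorem \ref{finite}, with $k=0$. Suppose that $h'\colon K_l\to V\subset N$ is a homotopy equivalence with $h'\simeq hP_{0l}$ in $N$. Let $g'$ be its homotopy inverse. Then
\[ P_{0l}\,g'\simeq ghP_{0l}\,g'\simeq gh'g'\simeq g|_V. \]
So (\ref{diagram}) holds with $m=l$, a contradiction.
\qed

\end{document}
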